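# Pion Polarizabilities at Three Loops: the Double Chiral Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the chiral expansion of the electric and magnetic polarizabilities of charged and neutral pions to order $p^8$, at next-to-leading logarithmic accuracy. At this order each polarizability is a cubic polynomial in $\ln M_\pi^2$, of which only the leading coefficient was known. We obtain the double logarithms in closed form from the three-loop pion self-energy in a constant field. They contain no unknown couplings. For the charged pion they outweigh the leading logarithms and have the opposite sign.

## 1 Introduction

The pion polarizabilities $\bar\alpha_\pi$, $\bar\beta_\pi$ are a classic prediction of chiral perturbation theory (CHPT) [1,2]. The one-loop amplitude for $\gamma\gamma\to\pi\pi$ is given in [3]. The two-loop terms were found by Bellucci, Gasser and Sainio for neutral pions [4] and by Bürgi for charged ones [5]. Gasser, Ivanov and Sainio recalculated both and put the polarizabilities in closed form [6,7]. They stressed that $\bar\alpha_\pi+\bar\beta_\pi$ is then known only at its first nonvanishing order.

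Beyond two loops, Bijnens, Kampf and Lanz have determined the leading logarithms through four loops [8]. These follow from one-loop graphs alone [1,9], which is not true of the subleading ones. Three-loop calculations exist for the pion mass and decay constant [10] and for current two-point functions [11,12]. We know of none for the polarizabilities.

Here we compute the subleading logarithms at order $p^8$ for all four dipole polarizabilities. The leading logarithms are rederived on the way and are not new. We do not determine the single logarithm and the constant, which receive contributions from ${\cal L}_6$ and ${\cal L}_8$, nor the amplitude away from the Compton threshold.

Sections 2–4 reduce the problem to the two highest poles of a self-energy, and section 5 recalls the lower orders. The diagrams are evaluated in section 6 and checked in section 7. The result is stated in section 8 and summarized in section 9. The appendix lists the one-loop input.

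## 2 Kinematics

We use a constant Euclidean field $f_{\mu\nu}=eF_{\mu\nu}$, as was done at one loop in [13]. The covariant momentum of a state of charge $q$ obeys $[P_\mu,P_\nu]=iqf_{\mu\nu}$. Near the pole, the inverse pion propagator is proportional to
$$P^2+M_\pi^2+X\,(fP)^2+Y_0\,f^2,\qquad f^2=f_{\mu\nu}f_{\mu\nu}.$$
A nonminimal term linear in the field would require $\partial_\mu f_{\mu\nu}\ne0$. For real photons, the first two terms therefore generate the Born amplitude and the last two the polarizabilities. At rest, $(fp)^2=e^2M_\pi^2\vec E^2$ and $f^2=2e^2(\vec B^2-\vec E^2)$. Comparison with the energy shift $-2\pi(\bar\alpha_\pi\vec E^2+\bar\beta_\pi\vec B^2)$ gives
$$\bar\alpha_\pi+\bar\beta_\pi=-\alpha M_\pi X,\qquad \bar\alpha_\pi-\bar\beta_\pi=\frac{4\alpha}{M_\pi}Y,\qquad Y=Y_0-\frac{M_\pi^2}{d}X, \tag{2.1}$$
where $d=4-2\epsilon\to4$. The two quantities are extracted as follows.

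- For $Y$ we average over the directions of $p$. Then $(fk)^2\to f^2k^2/d$ under the loop integrals.
- For $X$ we take a null field, $f_{\mu\rho}f_{\nu\rho}=n_\mu n_\nu$ with $fn=0$ and $n^2=0$, and read off the coefficient of $(np)^2$.

Operators are represented by Weyl symbols, with the product $\exp(\frac{iq}2\overleftarrow\partial f\overrightarrow\partial)$. To second order, $\varphi(P^2)$ has the symbol
$$\varphi-q^2{\cal W}\varphi,\qquad {\cal W}\varphi=\tfrac13(fk)^2\varphi'''+\tfrac14f^2\varphi''. \tag{2.2}$$
Primes denote derivatives with respect to $x=k^2$, and we set $y=1/x$. Eq. (2.2) gives the expansion of Schwinger's propagator [14]. It also shows that a self-energy with symbol $\Sigma$ shifts the squared mass by $\Sigma+q^2{\cal W}\Sigma$, taken on shell.

## 3 Low energy expansion

Let $M$ and $F$ be the lowest-order pion mass and decay constant. Put $z=(M^2/\mu^2)^{-\epsilon}$ and $L_0=\ln(M^2/\mu^2)$. Apart from powers of $M^2$ and $16\pi^2F^2$, the order $p^8$ part of $X$ or $Y$ is
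$$w_3z^3+w_2z^2+w_1z+w_0,$$
where $w_n$ is the sum of the $n$-loop graphs with bare couplings.

This is a cubic polynomial in $(1-z)/\epsilon$, a variable that tends to $L_0$. The polynomial has a finite limit for every $M$, so each of its coefficients has one. The limit is $b_3L_0^3+b_2L_0^2+\dots$, with
$$b_3=-\lim\epsilon^3w_3,\qquad b_2=\lim\epsilon^2(3w_3+w_2). \tag{3.1}$$
This is a form of Weinberg's consistency argument [1,9]. We thus need the two highest poles of the three-loop graphs from ${\cal L}_2$, and of the two-loop graphs with one vertex from ${\cal L}_4$. The lagrangians ${\cal L}_6$, ${\cal L}_8$ and the graphs with two anomalous vertices enter only $w_1$ and $w_0$.

We now set $M=F=1$ and absorb the factors $16\pi^2$. The measure is $\int=\frac{1-\epsilon}{\Gamma(1+\epsilon)}\int d^dk/\pi^{d/2}$, which agrees with the scheme of [2] up to an irrelevant factor $1+O(\epsilon^2)$. The tadpole of a pion with mass $m$ and charge $q$ is then
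$$\tau=T\,m^{2-2\epsilon}+q^2f^2\,t\,m^{-2-2\epsilon},\qquad T=-\frac1\epsilon,\quad t=-\frac{1-\epsilon}{12}. \tag{3.2}$$

## 4 The effective lagrangians ${\cal L}_2$ and ${\cal L}_4$

We use the $O(4)$ form of [2], with $U=(\sigma,\phi)$, $\sigma=\sqrt{1-\rho}$ and $\rho=\phi^2$. In Euclidean space,
$${\cal L}=\tfrac12(D\phi)^2+\tfrac12(\partial\sigma)^2-\sigma+\tfrac12\sum_a\mu_a\phi_a^2-l_1(D_\mu U\!\cdot\! D_\mu U)^2-l_2(D_\mu U\!\cdot\! D_\nu U)^2 .$$
The $l_4$ and $l_7$ terms vanish here. The $l_3$, $l_5$ and $l_6$ terms are exactly quadratic in $\phi$ and give
$$\mu_a=2l_3+q_a^2f^2\lambda_\Delta,\qquad \lambda_\Delta=\bar l_\Delta/6,\qquad \bar l_\Delta=\bar l_6-\bar l_5 .$$
The bare couplings are $l_i=\ell_i-\gamma_i/2\epsilon$, where $\ell_i=16\pi^2l_i^r(\mu)$ and $\gamma_{1,\dots,4}=\frac13,\frac23,-\frac12,2$. We also use
$$\lambda_1=l_1+\frac{l_2}d,\qquad \lambda_2=\frac{2l_1+(d+1)l_2}{d},\qquad\lambda_3=\frac{2l_1-l_2}4 .$$
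Both $\lambda_3$ and $\lambda_\Delta$ are finite.

The quartic term of ${\cal L}_2$ is $\frac18\rho K\rho$ with $K=x+1$. Consider a pion pair with momenta $k_1,k_2$, and put $k=k_1+k_2$, $r=k_1-k_2$ and $E=k_1^2+k_2^2+2$. Between two such pairs the vertex is
$$V=K\,\delta_{12}\delta_{34}+(u+E_{\rm in}+E_{\rm out})\,\Pi_+-r_{\rm in}\!\cdot r_{\rm out}\,\Pi_-,\qquad u=-(x+2), \tag{4.1}$$
where $\Pi_\pm$ project on symmetric and antisymmetric isospin. The same formula holds with covariant momenta.

## 5 Results at $O(p^4)$, $O(p^6)$

With $\xi=M_\pi^2/16\pi^2F_\pi^2$ and $L=\ln(M_\pi^2/\mu^2)$, we write for charged (C) and neutral (N) pions
$$(\alpha\pm\beta)^{C,N}=\frac{\alpha}{16\pi^2F_\pi^2M_\pi}\Big\{A_\pm+\xi B_\pm+\xi^2C_\pm+\dots\Big\}^{C,N}. \tag{5.1}$$
One has $A_+=0$, $A_-^C=\frac23\bar l_\Delta$ and $A_-^N=-\frac13$. Up to mass-independent terms, the two-loop results [4–7] are
$$\begin{aligned}B_+^C&=\tfrac49L^2+\left(\tfrac{101}{54}-\tfrac43\ell_1-2\ell_2\right)L,& B_-^C&=\left(\tfrac{20}3-8\ell_1+4\ell_2-\tfrac83\bar l_\Delta\right)L,\\ B_+^N&=\tfrac29L^2+\left(\tfrac8{27}-\tfrac43\ell_2\right)L,& B_-^N&=\left(\tfrac16+\tfrac23\bar l_\Delta\right)L.\end{aligned}\tag{5.2}$$

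## 6 Evaluation of diagrams at $O(p^8)$

We normal-order the interaction with respect to the self-consistent (Hartree–Fock) propagators. Through four loops, three types of vacuum graph remain:

- a single vertex;
- two vertices joined by four lines;
- a ring of three bubbles.

The mass shift is the response of the vacuum energy to a small on-shell population, which we take even in $p$. It is obtained by opening one line in all possible ways.

### 6.1 Bubbles and the pole formula

Take two propagators with charges $q_1,q_2$, and set
$$Q=q_1+q_2,\qquad\eta=q_1-q_2,\qquad s=\tau_1+\tau_2,\qquad\omega=\tau_2-\tau_1 .$$
Let $b,b_\mu,b_{\mu\nu}$ be the convolutions of their symbols with weights $1,r_\mu,r_\mu r_\nu$. At zero field, $b$ is the scalar bubble $J(x)$. To second order, $b=J+(q_1^2+q_2^2)j$, with $j$ given in the appendix.

The covariant momentum acts on a symbol as $k_\mu\pm\frac{iq}2(f\partial)_\mu$ from the left and right. Between the structures $1$, $E$, $r_\mu$ of (4.1), labelled $S,E,\mu$, the bubble is therefore the matrix
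$$\begin{aligned}&B_{SS}=b,\qquad B_{ES}=s,\qquad B_{EE}=sx,\qquad B_{E\mu}=\omega k_\mu,\qquad B_{\mu S}=b_\mu+\tfrac{i\eta}2(f\partial)_\mu b,\\ &B_{\mu\nu}=b_{\mu\nu}-\tfrac{iQ}2f_{\mu\nu}b+\tfrac{i\eta}2\big[(f\partial)_\mu b_\nu-(f\partial)_\nu b_\mu\big]+\tfrac{\eta^2}4(f\partial)_\mu(f\partial)_\nu b .\end{aligned}\tag{6.1}$$
The Klein–Gordon equation gives the operator identities
$$P_\mu B_{\mu S}=\omega,\qquad P_\mu B_{\mu\nu}=sP_\nu,\qquad B_{\mu\mu}=2s-(P^2+4)b+\tfrac{\eta^2}2(f\partial)^2b. \tag{6.2}$$
At zero field, $B_{\mu\nu}=h\delta_{\mu\nu}-gk_\mu k_\nu$, with
$$h=\frac{s-(x+4)J}{d-1},\qquad g=\frac{h-s}x .$$

Opening line 1 turns $B$ into a matrix $C$ that contains no loop. It obeys (6.1) and (6.2) with $s=1$, $\omega=-1$ and $b\to c+q_1^2c_A+q_2^2c_B$. The functions $c,c_A,c_B$ are given in the appendix. We put $h_C=[1-(x+4)c]/(d-1)$.

At large $x$, every bubble function has a hard and a soft part [15],
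$$A=(x^{-\epsilon}A_h-A_s)/\epsilon,$$
where $A_h$ and $A_s$ are Laurent series in $y$. Tadpoles have $A_h=0$. The residue $\hat A=(A_h-A_s)_{\epsilon=0}$ is a polynomial. Let $\bar A=\frac12A_h-A_s$, and let $[\;]_2$ denote the coefficient of $y^2$. Then
$$\begin{aligned}\epsilon^2\!\int AC&=[\bar AC]_2+\epsilon D[\hat AC]+O(\epsilon^2),\\ \epsilon^3\!\int ABC&=\big[(\bar A\bar B+\tfrac1{12}A_hB_h)C\big]_2+\epsilon D[\hat A\hat BC]+O(\epsilon^2),\end{aligned}\tag{6.3}$$
where $D[\varphi]=\lim\left(\int\varphi-[\varphi]_2/\epsilon\right)$ involves only a one-loop tadpole integral. Vacuum graphs correspond to polynomial $C$.

To prove the second line, subtract $\hat A\hat BC/\epsilon^2$ from the integrand. The remainder is $O(1/\epsilon)$ at fixed $k$. The region $x<1$, the convergent part of the tail and the power divergences therefore contribute $O(1/\epsilon)$. The logarithmically divergent terms are integrated with
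$$\int_{x>1}x^{-2-n\epsilon}=\frac{1+O(\epsilon^2)}{(n+1)\epsilon}.$$
This gives the weights $\frac13A_hB_h-\frac12(A_hB_s+A_sB_h)+A_sB_s$, which equal those in (6.3). Adding back the subtracted term gives $D$. The first line is proved in the same way.

We apply this argument at real Euclidean $p$. The result is a polynomial in $p$, so it can be put on shell term by term. Surface terms of the remainder are also $O(1/\epsilon)$. Hence one may integrate by parts and use projectors containing $1/P^2$ inside $[\;]_2$, provided the same form is subtracted in $D$.

### 6.2 Sunset diagrams from ${\cal L}_2$

We route the momentum through $K$ at one vertex, so that only neutral pairs $(q_a,-q_a)$ occur. Define
$$b_\Sigma=\sum_ab_a,\qquad v_a=4q_a^2(fk)^2J'^2,\qquad G_2=ub^2+2sb-v .$$
There are 8 direct and 16 crossed contractions. They give the vacuum graph $-\frac1{16}\int K(Kb_\Sigma^2+\sum_aG_{2a})$. The term $2sb$ integrates to tadpoles and is moved to section 6.3. For general masses $m_a$ and $K=x+\kappa$, the rest is
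$$W=-\frac1{16}\int K\Big[Kb_\Sigma^2+\sum_a(u_ab_a^2-v_a)\Big],\qquad u_a=2\kappa-4m_a^2-x. \tag{6.4}$$
Opening a line of species $a$ amounts to applying $4\hat\partial_a$, where the derivation $\hat\partial_a$ acts as
$$b_a\to c+q_a^2(c_A+c_B),\qquad s_a\to1,\qquad v_a\to4q_aJ'c_V,$$
with $c_V$ from Table 1. With (6.3), the two-loop sunset contributes
$$\epsilon^2(Y^C,Y^N,X^C,X^N)=\left(-\tfrac\epsilon2,\ \tfrac\epsilon3,\ -\tfrac49+\tfrac{149}{108}\epsilon,\ -\tfrac29+\tfrac{10}{27}\epsilon\right). \tag{6.5}$$

Let $N_k=\sum_a\tau_a^k$. At the next order the masses are $m_a^2=1+\frac12N_1-\tau_a+\mu_a$. We contract one pair in the six-pion vertex and rescale the fields to unit residue. The quartic vertex then changes by
$$\tfrac18N_1\,\rho\,(x+\tfrac32)\rho-\tfrac12\rho\sum_a\tau_a\phi_a^2+\tfrac12\rho\sum_a\tau_a\phi_a(P^2+1)\phi_a .$$
The last term cancels a propagator and yields the pure tadpole $\frac12N_2^2+N_4$. The others, together with the mass shifts, change $W$ by
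$$\delta W=\sum_a\Big[\tau_a\big(2+\tfrac12{\cal D}\big)W+(\mu_a-\tau_a)\frac{\partial W}{\partial m_a^2}+\frac{\tau_a}2\int(Kb_\Sigma b_a+ub_a^2-v_a)\Big]. \tag{6.6}$$
Here ${\cal D}=\partial_\kappa+\sum_a\partial/\partial m_a^2$ is fixed by dimensional analysis. In (6.6) one opens either one of the four lines or the factor $\tau_a$. Both contributions are listed in Table 3.

### 6.3 Tadpole diagrams

Since ${\cal L}_2$ is quadratic in derivatives, its Gaussian average is linear in $\langle(D\phi_a)^2\rangle=-m_a^2\langle\phi_a^2\rangle$. The Hartree–Fock equations then take the form
$$\tau_a=\langle\phi_a^2\rangle\big(1+\langle\phi_a^2/\sigma^2\rangle\big),\qquad m_a^2=2\,\partial\Omega/\partial\tau_a,$$
where $\Omega$ is the average of ${\cal L}$ without its two-derivative terms. The first equation gives $\langle\phi_a^2\rangle=\tau_a-\tau_a^2-N_1\tau_a^2+\dots$. We add the pure tadpoles from section 6.2, which are
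$$\tfrac14N_3+\tfrac58N_1N_3+\tfrac12N_2^2+\tfrac52N_4+\tfrac12\sum_a\mu_a\tau_a^3 .$$
With $\sigma_0^2=1-N_1$, the total is
$$\begin{aligned}\Omega={}&-\sigma_0-\frac{N_2}{4\sigma_0^3}+\frac{N_3}{4\sigma_0^5}+\frac7{32}N_2^2+\frac{13}8N_4+\frac12\sum_a\mu_a(\tau_a-\tau_a^2-N_1\tau_a^2+\tau_a^3)\\&-\lambda_1(N_1^2+N_1^3-2N_1N_2)-\lambda_2(N_2+N_1N_2-2N_3)-\lambda_3f^2\sum_aq_a^2\tau_a^2 .\end{aligned}$$
Iterating with (3.2) gives, to the accuracy required by (3.1),
$$\begin{aligned}Y^C&=tT\left(\tfrac{61}2T-15l_3-20\lambda_1-2\lambda_2\right)-\left(\tfrac{17}2\lambda_\Delta+2\lambda_3\right)T^2,\\ Y^N&=-tT\left(19T+18l_3+32\lambda_1+20\lambda_2\right)-\left(6\lambda_\Delta+4\lambda_3\right)T^2 .\end{aligned}\tag{6.7}$$

For $X$, only the traceless part $\frac16q^2n_\mu n_\nu J(0)$ of $\langle D_\mu\phi D_\nu\phi\rangle$ matters. The six-pion vertex cancels the wave function factors, leaving
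$$X=-\frac{2(1-\epsilon)}{3\epsilon}\,m^{-2\epsilon}\big[2l_2+q^2(2l_1+l_2)\big],\qquad m^2=1+\tfrac12T+\dots \tag{6.8}$$

### 6.4 Sunset diagrams with one vertex from ${\cal L}_4$

The bubble that connects $\rho$ to $D_\mu\phi D_\nu\phi$ is
$$\Theta_{\mu\nu}=\tfrac14\big[B_{\mu\nu}-k_\mu k_\nu b-2q^2(f\partial)_\mu(f\partial)_\nu b\big]-\tfrac{iq}4\big[(f\partial)_\mu(k_\nu b)-(f\partial)_\nu(k_\mu b)\big].$$
Let $\Theta^C$ be the sum of its two opened versions, and let a subscript indicate the order in $f$ at $q=1$. Define
$$\begin{aligned}I_1&=\int K\,{\rm tr}\Theta^C_0\,{\rm tr}\Theta_2,& I_2&=\int K\,{\rm tr}\Theta_2^C\,{\rm tr}\Theta_0,\\ I_3&=\int K\,{\rm tr}(\Theta_0^C\Theta_2),& I_4&=\int K\,{\rm tr}(\Theta_2^C\Theta_0),\qquad I_5=\int K\,{\rm tr}(\Theta_1^C\Theta_1).\end{aligned}$$
Wick contraction gives the contribution
$$8l_1I_1+8l_2I_3+4q^2\big[l_2I_1+(3l_1+l_2)I_2+(2l_1+l_2)I_3+(2l_1+4l_2)I_4+4\lambda_3I_5\big]. \tag{6.9}$$
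The values of $\epsilon^2I_k$ follow from (6.3):

| | $I_1$ | $I_2$ | $I_3$ | $I_4$ | $I_5$ |
|---|---|---|---|---|---|
| $Y$ | $-\frac1{12}\epsilon$ | $\frac34+\frac{13}{16}\epsilon$ | $-\frac14-\frac5{24}\epsilon$ | $-\frac7{16}\epsilon$ | $\frac1{12}\epsilon$ |
| $X$ | $-\frac49+\frac{23}{108}\epsilon$ | $-\frac{11}6+\frac{181}{360}\epsilon$ | $\frac{13}{18}+\frac{175}{216}\epsilon$ | $-\frac59+\frac{173}{540}\epsilon$ | $\frac56-\frac{19}{72}\epsilon$ |

### 6.5 The three-loop ring diagram

The ring is $\frac1{48}{\rm Tr}(VB)^3$. Let $\int\Phi(q_1,q_2)={\rm Tr}(VBVBVC)$ for an ordered pair, with the singlet term of (4.1) omitted. Identical pions have only the scalar part $\Phi_S$. Summing over the partner of the external pion gives
$$\begin{aligned}\Sigma^C&=\tfrac14\int\big[\Phi_S(1,1)+\tfrac12\Phi(1,0)+\tfrac12\Phi(1,-1)+\Phi_0^C\big],\\ \Sigma^N&=\tfrac14\int\big[\Phi_S(0,0)+\Phi(0,1)+\Phi_0^N\big].\end{aligned}\tag{6.10}$$

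**Singlet terms.** The terms with at least one singlet vertex are
$$\Phi_0=\hat\partial_a\Big[K\sum G_3+K^2b_\Sigma\sum G_2+\tfrac13K^3b_\Sigma^3\Big],$$
$$G_3=u^2b^3+(3u-2)sb^2+3s^2b-v(2ub+2s-h).$$
Here $\hat\partial_a$ also sends $(fk)^2h$ to $c_\perp$ of Table 1.

For the rest, we split the vector index with the projector $\delta^\perp_{\mu\nu}=\delta_{\mu\nu}-P_\mu P^{-2}P_\nu$. This gives $\Phi=\Phi_S+\Phi_M-\Psi$, with scalar, mixed and transverse parts. The purely longitudinal term is scaleless by (6.2).

**Scalar part.** In the $(S,E)$ block, $VB=\begin{pmatrix}ub+s&-2s\\b&s\end{pmatrix}$, and the entries commute. Up to a polynomial, $\Phi_S=\varphi_1C_{SS}+\varphi_0$, where
$$\varphi_1=u^3b^2+2u(u-2)sb+(u-4)s^2,\qquad\varphi_0=u(u-2)b^2+2(u-4)sb .$$
As a function of $P^2$, $b$ has the second-order part $\beta=(q_1^2+q_2^2)j+Q^2{\cal W}J$. The second-order part of $\Phi_S$ is thus
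$$\big[\beta\,\partial_b+(q_1^2+q_2^2)f^2t\,\partial_s\big](\varphi_1c+\varphi_0)+\varphi_1(q_1^2c_A+q_2^2c_B)-Q^2(c\,{\cal W}\varphi_1+{\cal W}\varphi_0). \tag{6.11}$$

**Mixed part.** The transverse part of $B_{\mu S}$ starts with $i\eta(fk)_\mu J'$. Collecting the terms with two scalar–vector transitions, and setting $R=u^2J+(u-2)s-uh$, we get
$$\Phi_M=-\eta^2J'^2\big[(fk)^2(u^2c+u-2)-uc_\perp\big]-2\eta RJ'c_V+Q\eta\,\Phi_*, \tag{6.12}$$
$$\Phi_*=4t(s-2J)y\quad(Y),\qquad\quad\Phi_*=-2\big(RZ_0+uxg'J'\big)c_m\quad(X).$$
For $Y$, the last term is the longitudinal mixing, proportional to $\omega$. For $X$, it comes from the transverse part of $C_{\mu S}$ at zero field.

**Transverse part.** The operator $\Delta=P^2+2iQf$ satisfies $\Delta P=PP^2$. It therefore commutes with $\delta^\perp$ and with $S=\delta^\perp f\delta^\perp$. Matching (6.1) at first order, with the identity $3g+2xg'=-J$, gives
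$$B^\perp=h(\Delta)\,\delta^\perp+iQ\,a(\Delta)\,S+Z,\qquad a=-xg' . \tag{6.13}$$
The second-order remainder $Z$ is given in the appendix. We square (6.13), expand $\Delta$ around $P^2$, and use (6.2) for $C$. With $\varphi=h^2$ and $\chi=2Qah$, the result is
$$\begin{aligned}\Psi={}&-(x+4)\varphi\,(q_1^2c_A+q_2^2c_B)+Q^2\big\{c\,{\cal W}[(x+4)\varphi]-{\cal W}\varphi\big\}+\tfrac12\eta^2c\,(f\partial)^2\varphi\\&+(2Q\varphi'+\chi)c_f+2Q(Q\varphi''+\chi')c_n+\tfrac12Qf^2y\chi+Q^2a^2c_S+2hc_Z .\end{aligned}\tag{6.14}$$

*Table 1. Angular projections of $C$, in units of $f^2$ or $(np)^2$. Here $\nabla=\partial_x+(1-\epsilon)y$, so that $\int\varphi\,\nabla\psi=-\int\varphi'\psi$. Terms without a factor from $C$ do not contribute to $X$.*

| | $Y$ | $X$ |
|---|---|---|
| $(fk)^2c$ | $xc/d$ | $c_2$ |
| $c_\perp=(fk)_\mu C_{\mu\nu}(fk)_\nu$ | $xh_C/d$ | $-xh_C$ |
| $c_V=-i(fP)_\mu C^\perp_{\mu S}$ | $(\eta xc'-Qy)/d$ | $\nabla(\eta c_2-Qc_m)$ |
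| $c_f={\rm tr}(ifC)$ | $-Qc/2-\eta y(d-2)/d$ | $2\eta\nabla c_m$ |
| $c_n={\rm tr}(f^TfC)$ | $[2-(x+4)c]/d$ | $4c-4c_1+c_2$ |
| $c_S=-{\rm tr}(S^2C)$ | $(d-2)h_C/d$ | $c_n+h_C$ |
| $c_Z={\rm tr}(ZC)$ | $h_C\,{\rm tr}Z$ | $-(x+4)c_2Z_1-xh_CZ_2+c_nZ_3$ |

It remains to multiply the series of the appendix and apply (6.3). As an example, take the coefficient of $q_1^2$ in (6.11) for $Y$. The weights in (6.3) turn $\varphi_1$ into
$$-\tfrac13(1+2\epsilon)x^3-\left(\tfrac{10}3+4\epsilon\right)x^2-14x+\dots,$$
and its residue is $-(x^3+10x^2+40x+64)$. Combined with $c_A$, these give $-\frac{11}6\epsilon$ and $\frac13\epsilon$. The terms with $j$ and $t$ give $\frac{34}9\epsilon$, for a total of $\frac{41}{18}\epsilon$. Table 2 lists all entries.

*Table 2. Coefficients of the charge factors in (6.11), (6.12) and (6.14), integrated and multiplied by $\epsilon^3$. $\Phi_S$ contributes to the first three rows and $\Phi_M$ to the last two.*

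| | $\Phi_S+\Phi_M$ for $Y$ | $\Psi$ for $Y$ | $\Phi_S+\Phi_M$ for $X$ | $\Psi$ for $X$ |
|---|---|---|---|---|
| $q_1^2$ | $\frac{41}{18}\epsilon$ | $\frac19+\frac7{27}\epsilon$ | $\frac{20}{27}-\frac{1111}{810}\epsilon$ | $-\frac{10}9+\frac{647}{270}\epsilon$ |
| $q_2^2$ | $\frac{113}{18}\epsilon$ | $\frac19+\frac{71}{54}\epsilon$ | $\frac{32}{27}+\frac{745}{162}\epsilon$ | $-\frac{98}{81}+\frac{1795}{486}\epsilon$ |
| $Q^2$ | $-\frac13-\frac{49}{18}\epsilon$ | $\frac43+\frac{143}{54}\epsilon$ | $-\frac{10}9+\frac{47}{27}\epsilon$ | $-\frac{29}{27}-\frac{29}{18}\epsilon$ |
| $\eta^2$ | $\frac19-\frac{95}{54}\epsilon$ | $-\frac29-\frac{35}{27}\epsilon$ | $\frac{40}{27}\epsilon$ | $\frac1{27}+\frac{17}{162}\epsilon$ |
| $Q\eta$ | $\frac13-\frac{13}6\epsilon$ | $\frac89+\frac{40}{27}\epsilon$ | $-\frac{76}{81}+\frac{163}{81}\epsilon$ | $\frac8{27}+\frac{208}{81}\epsilon$ |

In the order $(Y^C,Y^N,X^C,X^N)$, the singlet terms give
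$$\epsilon^3\!\int\Phi_0=\left(\tfrac{10}3-\tfrac{83}{36}\epsilon,\ \ \tfrac{88}9\epsilon,\ \ -20+\tfrac{6058}{135}\epsilon,\ \ -\tfrac{64}9+\tfrac{338}{27}\epsilon\right).$$

### 6.6 Sum of the diagrams

*Table 3. Contributions to $\epsilon^3w_3$.*

| | $Y^C$ | $Y^N$ | $X^C$ | $X^N$ |
|---|---|---|---|---|
| tadpoles (6.7) | $-\frac{61}{24}\epsilon$ | $\frac{19}{12}\epsilon$ | 0 | 0 |
| (6.6), line opened, $\tau_a\to T$ | $\frac{17}4\epsilon$ | $-\frac{19}6\epsilon$ | $\frac83-\frac{157}{18}\epsilon$ | $\frac43-\frac{22}9\epsilon$ |
| (6.6), line opened, $\tau_a\to q_a^2f^2t$ | $-\frac{53}{24}\epsilon$ | $-\frac{109}{48}\epsilon$ | 0 | 0 |
| (6.6), $\tau_a$ opened | $-\frac{19}{72}\epsilon$ | $\frac7{24}\epsilon$ | 0 | 0 |
| ring (6.10) | $\frac7{18}-\frac{209}{144}\epsilon$ | $-\frac29+\frac{113}{36}\epsilon$ | $-\frac{409}{81}+\frac{13751}{972}\epsilon$ | $-\frac89+\frac{2273}{486}\epsilon$ |
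| **sum** | $\frac7{18}-\frac{319}{144}\epsilon$ | $-\frac29-\frac{61}{144}\epsilon$ | $-\frac{193}{81}+\frac{5273}{972}\epsilon$ | $\frac49+\frac{1085}{486}\epsilon$ |

The $\mu_a$ term of (6.6) contributes
$$\left(\tfrac{59}4\lambda_\Delta-\epsilon l_3,\ \ 5\lambda_\Delta+\tfrac43\epsilon l_3,\ \ \tfrac{16}9\epsilon l_3,\ \ \tfrac89\epsilon l_3\right)$$
to $\epsilon^2w_2$. We add (6.7)–(6.9) and drop the multiples of $\epsilon\lambda_3$ and $\epsilon\lambda_\Delta$, which vanish in the limit. Then $\epsilon^2w_2$ is
$$\begin{aligned}Y^C:\ &\left(6+\tfrac{13}6\epsilon\right)l_1+\left(\tfrac12-\tfrac{173}{24}\epsilon\right)l_2-\tfrac94\epsilon l_3+\tfrac{25}4\lambda_\Delta,\\ Y^N:\ &-\left(2+\tfrac{25}6\epsilon\right)l_1-\left(1+\tfrac{53}{12}\epsilon\right)l_2-\tfrac16\epsilon l_3-\lambda_\Delta,\\ X^C:\ &\left(-\tfrac{158}9+\tfrac{4351}{270}\epsilon\right)l_1+\left(-\tfrac{38}3+\tfrac{752}{45}\epsilon\right)l_2+\tfrac{16}9\epsilon l_3,\\ X^N:\ &\left(-\tfrac{32}9+\tfrac{46}{27}\epsilon\right)l_1+\left(\tfrac{52}9+\tfrac{157}{27}\epsilon\right)l_2+\tfrac89\epsilon l_3 .\end{aligned}\tag{6.15}$$

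## 7 Checks

The calculation was done without computer algebra. It passes the following tests.

(i) At order $p^6$, the sunset (6.5) and the tadpoles of section 6.3 reproduce all the logarithms in (5.2).

(ii) The triple pole must cancel in $3w_3+w_2$. Inserting $l_i=\ell_i-\gamma_i/2\epsilon$ in (6.15) gives $\epsilon^3w_2\to(-\frac76,\frac23,\frac{193}{27},-\frac43)$. In all four cases this is $-3$ times the leading entry of Table 3.

(iii) The $O(\epsilon)$ terms of the bubbles are tested by a change of channel. For $l_1=-l_2$, the ${\cal L}_4$ vertex is the square of $P_\mu r_\nu-P_\nu r_\mu-i\eta f_{\mu\nu}$. Its sunset can therefore also be computed with the charged-pair matrices of section 6.5. In units of $l_2/\epsilon^2$, this gives
$$\left(-7-\tfrac{23}2\epsilon,\ \ -2-\epsilon,\ \ \tfrac{44}9+\tfrac{553}{135}\epsilon,\ \ \tfrac{28}3+\tfrac{43}9\epsilon\right),$$
in agreement with (6.9).

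(iv) At zero field the same graphs give the pion mass. The tadpoles, the two ways of opening (6.6), and the ring contribute
$$\epsilon^3w_3=-\left(\tfrac{21}4+\tfrac52\epsilon\right)-\left(\tfrac{321}8+\tfrac{175}8\epsilon\right)-\left(14+\tfrac{511}{72}\epsilon\right)+\left(\tfrac{661}{12}+\tfrac{3403}{108}\epsilon\right)=-\tfrac{103}{24}+\tfrac1{27}\epsilon .$$
The poles of the $l_i$ contribute $\frac{103}8-\frac{281}{72}\epsilon$ to $\epsilon^3w_2$. Including the finite parts of the couplings,
$$b_3=\tfrac{103}{24},\qquad b_2=-\tfrac{91}{24}-38\ell_1-11\ell_2+\tfrac{23}2\ell_3 .$$
These are exactly the coefficients $a^M_{33}$ and $a^M_{32}$ of the full three-loop calculation [10].

## 8 Pion polarizabilities at order $p^8$

### 8.1 Analytic results

Eq. (3.1), Table 3 and (6.15) give

| | $b_3$ | $b_2$ |
|---|---|---|
| $Y^C$ | $-\frac7{18}$ | $-\frac{31}6+6\ell_1+\frac12\ell_2+\frac{25}{24}\bar l_\Delta$ |
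| $Y^N$ | $\frac29$ | $\frac{41}{48}-2\ell_1-\ell_2-\frac16\bar l_\Delta$ |
| $X^C$ | $\frac{193}{81}$ | $\frac{457}{54}-\frac{158}9\ell_1-\frac{38}3\ell_2$ |
| $X^N$ | $-\frac49$ | $\frac{761}{162}-\frac{32}9\ell_1+\frac{52}9\ell_2$ |

We insert these in (2.1) and pass to physical parameters with [2,5,10]
$$\frac{M_\pi^2}{M^2}=1+\xi\left(\tfrac12L+2\ell_3\right)+\dots,\qquad\frac{F_\pi^2}{F^2}=1+2\xi(\ell_4-L)+\xi^2\left(\tfrac72L^2+O(L)\right)+\dots$$
From the lower orders, only $A_\pm$ and the logarithms (5.2) are needed. The coefficients of order $p^8$ in (5.1) are
$$\boxed{\begin{aligned}C_-^C&=-\tfrac{14}9L^3+\left(-\tfrac{152}3+60\ell_1-16\ell_2+\tfrac{25}2\bar l_\Delta\right)L^2+\dots\\ C_+^C&=-\tfrac{337}{81}L^3+\left(-\tfrac{295}{18}+\tfrac{206}9\ell_1+\tfrac{62}3\ell_2+\tfrac{16}9\ell_4\right)L^2+\dots\\ C_-^N&=\tfrac89L^3+\left(\tfrac92-8\ell_1-4\ell_2-\tfrac{11}3\bar l_\Delta\right)L^2+\dots\\ C_+^N&=-\tfrac49L^3+\left(-\tfrac{989}{162}+\tfrac{32}9\ell_1-\tfrac49\ell_2+\tfrac89\ell_4\right)L^2+\dots\end{aligned}}\tag{8.1}$$
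In each line the dots stand for $k_1L+k_0$, with $k_0$ and $k_1$ independent of the quark mass. The $L^2$ terms are the new result.

### 8.2 Numeric results

We take the input of [7]: $M_\pi=139.57$ MeV, $F_\pi=92.4$ MeV, $\bar l_1=-0.4$, $\bar l_2=4.3$, $\bar l_4=4.4$ and $\bar l_\Delta=3.0$, with $\ell_i=\frac12\gamma_i(\bar l_i+L)$. In units of $10^{-4}\,{\rm fm}^3$, the terms displayed in (8.1) contribute as follows.

| | $L^3$ only, $\mu=770$ MeV | $L^3$ and $L^2$, $\mu=770$ MeV | $L^3$ and $L^2$, $\mu=0.5\dots1$ GeV |
|---|---|---|---|
| $(\alpha-\beta)^C$ | $+0.04$ | $-0.37$ | $-0.19\dots-0.51$ |
| $(\alpha+\beta)^C$ | $+0.10$ | $-0.06$ | $-0.01\dots-0.13$ |
| $(\alpha-\beta)^N$ | $-0.02$ | $-0.04$ | $-0.03\dots-0.05$ |
| $(\alpha+\beta)^N$ | $+0.01$ | $-0.04$ | $-0.02\dots-0.06$ |

The scale dependence is compensated by $k_1L+k_0$. It indicates the size of these terms but does not bound them.

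The two-loop prediction is $(\alpha-\beta)^C=5.7\pm1.0$ [7]. The logarithms lower the central value to about $5.3$, in the direction of the COMPASS result $4.0\pm1.2\pm1.4$ [16]. For $(\alpha+\beta)^C$ they are a sizeable fraction of the two-loop value $0.16$.

## 9 Summary and conclusions

(i) We have determined the double chiral logarithms at order $p^8$ in all four dipole polarizabilities of the pion, Eq. (8.1). This goes one chiral order beyond [4–7] and one logarithmic order beyond [8].

(ii) In a constant field the calculation reduces to three types of vacuum graph. The required poles follow from the large-momentum expansion of one-loop functions.

(iii) For the charged pion, the leading logarithms alone are misleading. Including the double logarithms reverses the sign of the correction in both combinations.

(iv) The shift in $(\alpha-\beta)^C$ lies within the uncertainty assigned to the two-loop prediction. A complete prediction at order $p^8$ still requires $k_1$ and $k_0$, and hence further information on the couplings of ${\cal L}_6$ and ${\cal L}_8$.

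## Appendix: One-loop integrals

All series are given through $O(\epsilon)$. Derivatives of a bubble also act on the factor $x^{-\epsilon}$ of its hard part.

Let $G=1/[(k-p)^2+1]$, and let $\langle\ \rangle$ be the average over the directions of $k$. At $p^2=-1$,
$$c=\langle G\rangle=y-\left(1+\tfrac\epsilon2\right)y^2+\left(2+\tfrac53\epsilon\right)y^3-\left(5+\tfrac{65}{12}\epsilon\right)y^4+\left(14+\tfrac{539}{30}\epsilon\right)y^5+\dots$$
The hard part of $J$ is fixed by two-body phase space, and the soft part by $c$:
$$J_h=(1+\epsilon)(1+4y)^{1/2-\epsilon},\qquad J_s=2c .$$
By (2.2), $c_A={\cal W}_p\langle G\rangle$ and $c_B=-\langle{\cal W}_{k-p}G\rangle$. The proper-time representation gives
$$j=-\tfrac1{12}\big[f^2\partial_1^2+(f\partial)^2\partial_1\big]J,$$
where $\partial_1$ differentiates with respect to the squared mass of one line.

**Projection $Y$.**
$$\begin{aligned}c_A&=\tfrac\epsilon{12}y^3-\left(\tfrac12+\tfrac43\epsilon\right)y^4+\left(5+\tfrac{34}3\epsilon\right)y^5+\dots,& j_h&=\tfrac23\epsilon y^3-\left(1+\tfrac{37}6\epsilon\right)y^4+\dots,\\ c_B&=\tfrac\epsilon4y^3-\left(\tfrac12+\tfrac74\epsilon\right)y^4+\left(5+\tfrac{25}2\epsilon\right)y^5+\dots,& j_s&=c_A+c_B+\tfrac\epsilon{12}c .\end{aligned}$$
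Subtracting the traces of the first two terms of (6.13) from the transverse trace in (6.2) leaves
$${\rm tr}Z=(q_1^2+q_2^2)t-(x+4)\beta+\eta^2\left(J'+\tfrac2dxJ''\right)-Q^2\left(\tfrac52g'+\tfrac2dxg''\right).$$
The symmetric part of $\Theta$ is fixed by its trace $\tau-\frac12(x+2)b$ and its longitudinal component $\frac14(2\tau-xb)-q^2J'/d$.

**Projection $X$.** Put $c_i=\langle(nk)^iG\rangle/(np)^i$ and $c_m=2c_1-c_2$. Then $c_1=(1-xc)/2$ and
$$\begin{aligned}c_2&=\left(\tfrac13+\tfrac5{18}\epsilon\right)y-\left(1+\tfrac{13}{12}\epsilon\right)y^2+\left(3+\tfrac{77}{20}\epsilon\right)y^3+\dots,\\ c_A&=\tfrac\epsilon6y^4-\left(2+\tfrac{187}{30}\epsilon\right)y^5+\dots,\qquad c_B=\left(\tfrac23+\tfrac{14}9\epsilon\right)y^4-\left(10+\tfrac{115}6\epsilon\right)y^5+\dots\end{aligned}$$
The propagator has the symbol $\int_0^\infty d\lambda\,\exp[-\lambda(k^2+1)+q^2\lambda^3(nk)^2/3]$. Let $\dot J=-\epsilon J-xJ'$. Gaussian integration gives $j=-\frac16(nk)^2\dot J''$. Up to terms proportional to $k_\mu$ or $k_\nu$, the other second-order parts are
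$$b_\mu:\ \tfrac13Q\eta\,(nk)n_\mu(\dot J'-2J''),\qquad b_{\mu\nu}:\ (q_1^2+q_2^2)\left[\tfrac13(nk)^2J''\delta_{\mu\nu}+\left(J'-\tfrac13\dot J\right)n_\mu n_\nu\right].$$
In operator form, and projected transversely,
$$B^\perp_{\mu S}=i\eta(fP)_\mu J'(P^2)+Q\eta\,(nk)n_\mu Z_0,\qquad Z_{\mu\nu}=(nk)^2Z_1\delta_{\mu\nu}+Z_2(fk)_\mu(fk)_\nu+Z_3n_\mu n_\nu,$$
with
$$\begin{aligned}Z_0&=\tfrac13(\dot J'-5J''),& Z_1&=\tfrac13\big[(q_1^2+q_2^2)J''+Q^2h'''\big],\\ Z_2&=\eta^2J''-Q^2g'',& Z_3&=(q_1^2+q_2^2)\left(J'-\tfrac13\dot J\right)+\tfrac12\eta^2J'-\tfrac52Q^2g' .\end{aligned}$$
The integrand of $I_3$ is $K$ times
$$-\tfrac16c_2\big[x^2J'''+(5x+2)J''-x\dot J'\big]+\tfrac13\dot J(c_1-c)+\tfrac12xh_CJ'' .$$

**Both projections.** For $I_2$ and $I_4$ one uses $4\Theta_0=h\,\delta-(g+J)kk$, together with
$${\rm tr}\Theta_2^C=-(x+2)(c_A+c_B),\qquad k\Theta^C_2k=-\tfrac12x^2(c_A+c_B)-c_V .$$

**The constants $D$.** The shift $k\to k+p$ reduces each integral in $D$ to a tadpole. The values of $D[x^n\varphi]$ are:

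| $\varphi$ | $n=0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $c$ | $\frac12$ | $-\frac53$ | $\frac{59}{12}$ | $-\frac{449}{30}$ |
| $c_A$ for $Y$ | $0$ | $-\frac1{12}$ | $\frac43$ | $-\frac{31}3$ |
| $c_B$ for $Y$ | $-\frac1{12}$ | $-\frac1{12}$ | $\frac43$ | $-\frac{31}3$ |
| $c_A$ for $X$ | $0$ | $0$ | $-\frac16$ | $\frac{187}{30}$ |
| $c_B$ for $X$ | $0$ | $0$ | $-\frac{20}9$ | $\frac{139}6$ |

The remaining constants follow by partial integration and, for $X$, from $\int c_2=\int c_m=\int c_n=T$.
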